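\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\zz}{\mathfrak z}
\newcommand{\n}{^{-1}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}{\overline v}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tria}{\hfill$\lhd$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
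\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title{Optimal Potentials and Tropicalization of Dressing Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson-Lie groups, Potentials, Tropicalization, Dressing orbits}

\begin{abstract}
Alekseev, Berenstein, Hoffman and Li showed that the dual Poisson-Lie group $G^*$ is weakly log-canonical for the Berenstein-Kazhdan potential, and that its real form $K^*$ degenerates to the product of the open string cone and a torus. We determine all potentials for which $G^*$ is weakly log-canonical, in every toric chart of its positive structure. There is an optimal one, and its cone is strictly larger than the known cone.

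We then extend partial tropicalization from the regular symplectic leaves of $K^*$ to all of them. The symplectic form of any leaf is exactly a log-canonical form plus two explicit terms, which are controlled by a parabolic potential. It follows that each stratum of $K^*$ degenerates to the product of a face of the string cone and a torus. We find the exact domain and rate of convergence, and show that the limit is Poisson isomorphic to an open subset of full measure in the stratum.
\end{abstract}

\maketitle

\section{Introduction}

A positive variety is a variety with a class of toric charts whose transition maps are subtraction-free. A subtraction-free (or \emph{positive}) function $F$, called a potential, has in each chart a piecewise linear tropicalization $F^t$ and an open cone $\Ccal_F=\{F^t<0\}$. A positive function $f$ is \emph{dominated} by $F$ if $\Ccal_F\subset\Ccal_f$, and differences of dominated functions are \emph{weakly dominated}. Following \cite{ABHL}, a Poisson bracket is \emph{weakly log-canonical} in the toric coordinates $z_j$ if
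\[
\{z_j,z_k\}=z_jz_k(c_{jk}+f_{jk})
\]
with $c_{jk}$ constant and $f_{jk}$ weakly dominated by the potential.

Let $G$ be a simply connected semisimple complex Lie group with compact form $K$. Its Borel subgroup $B$ carries the Berenstein-Kazhdan potential $\Phi=\sum_{i\in I}(\varphi_i+\psi_i)$, where $I$ labels the simple roots. The dual Poisson-Lie group $G^*$ is identified with the set of pairs $(x^+,x^-)\in B\times B$ with equal diagonal parts, and we write $f^\pm=f(x^\pm)$. The main theorem of Alekseev, Berenstein, Hoffman and Li \cite{ABHL} says that, in charts given by generalized minors, $G^*$ is weakly log-canonical for $\Phi^++\Phi^-$. As a result, the rescaled Poisson structure of the real form $K^*\subset G^*$ converges to a constant one on the product of $\Ccal_\Phi$ and a torus. This product is the \emph{partial tropicalization} of $K^*$, and $\Ccal_\Phi$ is the strict extended string cone. It lies over the open Weyl chamber, so it only sees the regular symplectic leaves.

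The case $G={\rm SL}_2$ suggests that more is true. The only non-zero function $f_{jk}$ is a multiple of
\[
\frac{x_{11}^{-2}-x_{11}^{2}}{x^+_{12}x^-_{12}}=\varphi^+\varphi^--\psi^+\psi^-,
\qquad \varphi=\frac{x_{11}\n}{x_{12}},\quad \psi=\frac{x_{11}}{x_{12}}.
\]
Thus only two products have to be small, and not their four factors. Next, consider the leaf of ${\rm SU}(2)^*$ through ${\rm diag}(a,a\n)$, $a>1$. Away from two points, its elements $b$ are parametrized by $p\in\C^\times$, with
$b_{11}^2=a^2(1+|p|^2)/(1+a^4|p|^2)$ and $\arg b_{12}=-\arg p$. The symplectic form is
\[
\left(1-\frac{|p|^2}{1+|p|^2}-\frac{|p'|^2}{1+|p'|^2}\right)d\arg p\wedge d\log|p|,
\qquad p'=\frac{1}{a^2p}.
\]
This is a constant form with one correction for each term of the potential $\Phi=p+p'$. We show that both features persist for every $G$, and the second one for every leaf.

\begin{theorem}\label{I1}
In every toric chart of the positive structure of $G^*$, the Poisson-Lie structure is weakly log-canonical for a potential $F$ if and only if $F$ dominates
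\[
\Psi=\sum_{i\in I}\big(\varphi_i^+\varphi_i^-+\psi_i^+\psi_i^-\big).
\]
The cone of $\Psi$ strictly contains the cone of $\Phi^++\Phi^-$.
\end{theorem}

The symplectic leaves of $K^*$ are the dressing orbits $(D_\lambda,\Omega)$, where $\lambda$ runs over the closed Weyl chamber. For a proper subset $J\subset I$, let $\zz_J^+$ be the open wall on which exactly the simple roots in $J$ vanish, and let $K^*(J)$ be the union of the corresponding leaves. These strata partition $K^*\setminus\{1\}$. Let $2d$ be the dimension of the leaves in $K^*(J)$. Berenstein and Kazhdan \cite{BK} and Rietsch \cite{Ri} attach to $J$ a positive variety $N^v\times Z_J$ with a potential $\Phi_J$. Here $N^v$ is a $d$-dimensional subvariety of the unipotent group $N_-$, and $Z_J$ is a torus. We write $\Ccal_J$ for the cone of $\Phi_J$. Its closure is the face of the extended string cone which lies over the wall.

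\begin{theorem}\label{I2}
For $\lambda\in\zz_J^+$ there is an explicit diffeomorphism $\Gamma$ from $N^v$ onto an open subset of full measure in $D_\lambda$ such that
\[
\Gamma^*\Omega=\Omega_0+(u')^*\sigma-(u\n)^*\sigma .
\]
Here $\Omega_0$ is constant in the log-polar coordinates of every positive toric chart, $\sigma$ is a fixed smooth closed form on $N_-$, and $u,u':N^v\to N_-$ are explicit maps. At positive points $\Phi_J=\chi(u)+\chi(u')$, where $\chi$ is the standard character of $N_-$.
\end{theorem}

The maps $u$ and $u'$ are close to the identity when $\Phi_J$ is small. This explains why a single function controls all the Poisson brackets, a question raised in \cite[Section 1.1]{AHLL}. Now rescale the logarithmic radial coordinates by $s>0$, and let $\pi_s$ be the pull-back of $s\pi_{K^*}$ under $\Gamma$.

\begin{theorem}\label{I3}
Every stratum $K^*(J)$ has a partial tropicalization $\Ccal_J\times\T^d$, in every positive toric chart of $N^v$. On this set $\pi_s$ converges to a constant Poisson structure $\pi_{PT}$, and
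\[
\lim_{s\to\infty}\frac1s\log\max_{\T^d}|\pi_s-\pi_{PT}|=2\Phi_J^t .
\]
Near every other point $\pi_s$ is unbounded. The leaf of $\Ccal_J\times\T^d$ over $\lambda$ has the same symplectic volume as $D_\lambda$.
\end{theorem}

Finally, the limit can be replaced by an isomorphism. A reduced word gives a chart $p_1,\dots,p_d$ on $N^v$. The $p_k$ extend to $B\supset K^*$ as Laurent monomials in generalized minors.

\begin{theorem}\label{I4}
There is a Poisson isomorphism $\Theta_J$ from $(\Ccal_J\times\T^d,\pi_{PT})$ onto an open subset of $K^*(J)$ which has full measure in every leaf. In the chart of a reduced word, there are constants $c_k>0$ such that
\[
p_k\big(\Theta_J(\xi,\lambda,\nu)\big)=c_k\,e^{\xi_k+\ii\nu_k}\Big(1+O\big(e^{2\Phi_J^t(\xi,\lambda)}\big)\Big)
\qquad\text{as }\Phi_J^t(\xi,\lambda)\to-\infty .
\]
\end{theorem}

Theorem \ref{normalform} also gives a normal form transversally to the strata. It covers leaves which stay at a bounded distance from a wall.

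The closest earlier work is \cite{AHLL}. It extends partial tropicalization to cluster and twisted cluster charts, and uses a Moser argument to embed arbitrarily large compact parts of the tropical leaves into the regular orbits. Volumes of regular leaves were compared in \cite{ABHL2}; see also \cite{AHLL1}. These papers treat $J=\emptyset$, and \cite{AHLL} names regularity and the lack of a dense chart as the two limitations of its results. For ${\rm U}(n)$ and one chart, the cone was read off from the Poisson bracket in \cite{AD}; Corollary \ref{ADcone} does this in all types. The existence of dense action-angle charts on all coadjoint orbits is known from toric degenerations \cite{HK,HL}. The point of Theorem \ref{I4} is that such a chart is given by the partial tropicalization, with coordinates asymptotic to minors. We do not compute the constants $c_k$, and we do not study $\Theta_J$ at the boundary of the cone.

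Section 2 contains estimates for tensor fields on positive varieties. In Section 3 we apply them to the potentials $\Phi$ and $\Phi_J$, and in Section 4 we prove Theorem \ref{I1}. Section 5 is devoted to Theorem \ref{I2}, and Section 6 to Theorems \ref{I3} and \ref{I4}.

\section{Estimates on Positive Varieties}

In this Section we show that domination can be checked by an inequality at the positive real points. Such an inequality does not depend on the chart.

Varieties are smooth, irreducible and defined over $\Q$, and we identify them with their complex points. A \emph{toric chart} on $X$ is an open embedding $(\C^\times)^n\to X$ over $\Q$. A function is \emph{positive} in a chart if it is a ratio of non-zero polynomials with non-negative rational coefficients. Two charts are \emph{positively equivalent} if the coordinates of each are positive in the other. A positive variety comes with one equivalence class, and from now on a \emph{chart} is any member of that class. The positive functions, and the set $X_{>0}$ of points with positive coordinates, are the same for all charts.

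We write $f\lesssim g$ if $f\le Cg$ on $X_{>0}$ for some constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The tropicalization $F^t:\R^n\to\R$ of a positive function is obtained by replacing $(+,\cdot)$ with $(\max,+)$. It is the unique positively homogeneous function with
\begin{equation}\label{trop}
F(e^{\xi})\asymp e^{F^t(\xi)} .
\end{equation}
Tropicalized transition maps are piecewise linear, with linear pieces in ${\rm GL}_n(\Z)$. Our cones $\Ccal_F$ are real. Since they are given by rational inequalities, an inclusion between them can be tested on lattice points, as is done in \cite{ABHL}.

\begin{definition}
In a chart with coordinates $z_j$, express tensor fields in the frames $z_j\partial_{z_j}$ and $dz_j/z_j$. Let $|Z|$ be the pointwise norm for which these frames are orthonormal. A regular tensor field on $X$ is a finite sum $Z=\sum_\mu Z_\mu z^\mu$ with constant coefficients $Z_\mu$. Its \emph{majorant} is $\mathsf M(Z)=\sum_{Z_\mu\ne0}z^\mu$. We call $Z$ \emph{constant} if $Z=Z_0$. \tria
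\end{definition}

\begin{lemma}\label{estimate}
Let $F$ be a positive function and $Z$ a regular tensor field on $X$.
\begin{enumerate}
\item $|d\log F|\lesssim1$. The norms $|Z|$ given by two charts are comparable on $X_{>0}$.
\item If $|Z|\lesssim F$, then $\mathsf M(Z)\lesssim F$ in every chart. Hence $Z$ and each of its iterated derivatives along the $z_j\partial_{z_j}$ are $O(F(|z_1|,\dots,|z_n|))$ on the whole complex torus.
\item If $Z$ is constant in one chart, then it is constant in every chart.
\item Let $Z$ be a vector field with $|Z|\lesssim F$, and let $Z'$ be a regular function or vector field with $|Z'|\lesssim F'$, where $F'$ is positive. Then the Lie derivative satisfies $|\mathcal L_ZZ'|\lesssim FF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a polynomial $f$ with non-negative coefficients, $0\le z_j\partial_{z_j}f\le(\deg f)f$ on $X_{>0}$. This gives the first claim. Applying it to the coordinates of another chart gives the second.

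(b) Distinct monomials are linearly independent on $\R_{>0}^n$. So for each $\mu$ there are finitely many points $\tau_k\in\R^n_{>0}$ and numbers $c_k$ with $Z_\mu z^\mu=\sum_kc_kZ(\tau_kz)$ for all $z$. By (a), $F(\tau_kz)\lesssim F(z)$.

(c) By (a) and (b), $\mathsf M(Z)\lesssim1$ in every chart. The only bounded monomial is $1$.

(d) This follows from (b) and the Leibniz rule.
\end{proof}

\begin{lemma}\label{monomials}
A Laurent polynomial over $\Q$ is weakly dominated by $F$ if and only if each monomial occurring in it is dominated by $F$.
\end{lemma}

\begin{proof}
Sufficiency is clear. For $\xi\in\R^n$, let $\deg_\xi f$ be the maximum of $\langle\mu,\xi\rangle$ over the exponents $\mu$ of $f$. Then $-\deg_\xi$ extends to a valuation of the field of rational functions, and $\deg_\xi f=f^t(\xi)$ for positive $f$. If $f=f_1-f_2$ with $f_1,f_2$ dominated by $F$, then $\deg_\xi f\le\max(f_1^t(\xi),f_2^t(\xi))<0$ for all $\xi\in\Ccal_F$.
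\end{proof}

\section{Borel and Parabolic Potentials}

In this Section we recall the potentials of Berenstein and Kazhdan, and we prove the bounds in terms of them which are used in the rest of the paper.

\subsection{Notation}

Let $B=HN$ and $B_-=HN_-$ be opposite Borel subgroups of $G$. We have Chevalley generators $E_i,F_i$, the subgroups $e_i(t)=\exp(tE_i)$ and $f_i(t)=\exp(tF_i)$, simple roots $\alpha_i$, coroots $\alpha_i^\vee$ and fundamental weights $\omega_i$. Let $R^+$ be the set of positive roots, and $\hgt\alpha=\alpha(\rho^\vee)$ the height. Define characters of $N_-$ by $\chi_i(f_j(t))=\delta_{ij}t$, and put $\chi=\sum_i\chi_i$.

Let $K$ be the compact form given by the Chevalley generators. Write $H=TA$, where $T=H\cap K$ and $A=\exp\mathfrak a$, with $\mathfrak a$ the real span of the coroots. Fix a positive rational multiple $(\cdot,\cdot)$ of the Killing form. Put $\kappa_\alpha=2/(\alpha,\alpha)$, so that $\kappa_i:=\kappa_{\alpha_i}=(E_i,F_i)$.

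The elements $\overline s_i=e_i(-1)f_i(1)e_i(-1)$ define lifts $\overline w$ of the Weyl group elements. The longest element is $w_0$, and $m$ is its length. For $g\in G_0=N_-HN$ write $g=[g]_-[g]_0[g]_+$. The generalized minor $\Delta_{\omega_i,w\omega_i}$ is the regular function on $G$ which extends $[g\overline w]_0^{\omega_i}$.

The next lemma is a form of the Chamber Ansatz of \cite{BZ,FZ}.

\begin{lemma}\label{ansatz}
Let $(i_1,\dots,i_d)$ be a reduced word and $v_k=s_{i_1}\cdots s_{i_k}$. Let $x\in B$ satisfy $x\vb_k\in G_0$ for all $k$, and put $h_k=[x\vb_k]_0$. Then
\[
h_k=h_{k-1}\,\alpha_{i_k}^\vee(q_k),\qquad [x\vb_k]_-=f_{i_1}(p_1)\cdots f_{i_k}(p_k),
\]
where
\begin{equation}\label{pq}
q_k=\frac{\Delta_{\omega_{i_k},v_k\omega_{i_k}}(x)}{\Delta_{\omega_{i_k},v_{k-1}\omega_{i_k}}(x)},\qquad
p_k=q_k\n h_{k-1}^{-\alpha_{i_k}}=q_kh_k^{-\alpha_{i_k}} .
\end{equation}
\end{lemma}

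\begin{proof}
Let $i=i_k$. Write $[x\vb_{k-1}]_+=e_i(q)n$ with $\overline s_i\n n\overline s_i\in N$. Then $q\neq0$ because $x\vb_k\in G_0$. Now use $e_i(q)\overline s_i=f_i(q\n)\alpha_i^\vee(q)e_i(-q\n)$.
\end{proof}

The relations \eqref{pq} are triangular. So $(q,h_0)$, $(p,h_0)$ and $(p,h_d)$ are related by invertible monomial transformations.

\subsection{The Berenstein-Kazhdan Potential}

An element of $G^{e,w_0}=B\cap B_-w_0B_-$ is uniquely a product $x=u_1h\,\overline w_0\n u_2$ with $u_1,u_2\in N_-$ and $h\in H$. Put
\[
\hw(x)=h,\qquad\varphi_i(x)=\chi_i(u_1),\qquad\psi_i(x)=\chi_i(u_2),\qquad\Phi=\sum_i(\varphi_i+\psi_i).
\]
These are the potentials of \cite{ABHL}, up to the numbering of the $\psi_i$. We use three known facts.

\begin{enumerate}[label=(F\arabic*)]
\item For each reduced word of $w_0$, the minors in \eqref{pq}, or equivalently $(p_1,\dots,p_m,\hw)$, are the coordinates of a toric chart on $G^{e,w_0}$. These charts and the charts $e_{i_1}(t_1)\cdots e_{i_m}(t_m)h$ are all positively equivalent \cite{BZ,FZ}, \cite[Section 4.3]{ABHL}. We denote their positive part by $B_{>0}$.
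\item One has $\varphi_{i_1}(e_{i_1}(t_1)\cdots e_{i_m}(t_m)h)=1/t_1$ and $\psi_{i_m}(he_{i_1}(t_1)\cdots e_{i_m}(t_m))=1/t_m$ \cite[Proposition 4.11]{BZ2}, \cite[Section 4.4]{ABHL}.
\item Let $\lambda$ be a cocharacter of $H$. If $\lambda$ is dominant, the number of lattice points with $\Phi^t\le0$ and $\hw^t=\lambda$ is the dimension of the irreducible module of the Langlands dual group with highest weight $\lambda$. Otherwise there are no such points \cite[Theorem 6.15]{BK}.
\end{enumerate}

Choose rational root vectors $E_\alpha$ with $E_{\alpha_i}=E_i$. Let $E_\alpha^L$ and $E_\alpha^R$ be the vector fields on $B$ generated by left and right multiplication by $\exp(tE_\alpha)$. The following is a two-sided version of the estimates in \cite[Section 4.4]{ABHL}, and it uses the same choice of charts.

\begin{lemma}\label{fields}
On $B_{>0}$ we have $|E_i^L|\asymp\varphi_i$ and $|E_i^R|\asymp\psi_i$. For a positive root $\alpha=\sum n_i\alpha_i$ we have $|E^L_\alpha|\lesssim\prod\varphi_i^{n_i}$ and $|E^R_\alpha|\lesssim\prod\psi_i^{n_i}$.
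\end{lemma}

\begin{proof}
In the first chart of (F2) with $i_1=i$, we have $E_i^L=\partial_{t_1}=\varphi_i\,t_1\partial_{t_1}$. In the second with $i_m=i$, we have $E_i^R=\psi_i\,t_m\partial_{t_m}$. Lemma \ref{estimate}(a) gives the first claim. The other fields are multiples of iterated commutators of these, so Lemma \ref{estimate}(d) applies.
\end{proof}

\subsection{Parabolic Potentials}

Fix a proper subset $J\subset I$. Let $P=LU\supset B$ be the parabolic subgroup whose Levi factor $L\supset H$ has the simple roots $\alpha_j$, $j\in J$. Let $R_U$ be the set of roots of $U$. Let $Z_J$ be the connected center of $L$, and put $G_J=[L,L]$ and $B_L=B\cap L$. Set
\[
\zz_J=\{\lambda\in\mathfrak a\mid\alpha_j(\lambda)=0\text{ for }j\in J\},\qquad
\zz_J^+=\{\lambda\in\zz_J\mid\alpha_i(\lambda)>0\text{ for }i\notin J\}.
\]
Let $w_J$ be the longest element of the Weyl group of $L$. The element $v=w_0w_J$ has length $d=|R_U|$, and it sends $R_U$ to negative roots. It sends $\{\alpha_j\}_{j\in J}$ to a set of simple roots $\{\alpha_j\}_{j\in J'}$, and $\Ad_{\vb}$ matches the corresponding Chevalley generators.

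Fix a reduced word $(i_1,\dots,i_d)$ of $v$, and extend it by a reduced word of $w_J$ to one of $w_0$. The variety $N^v=N_-\cap BvB$ has the toric chart $f_{i_1}(p_1)\cdots f_{i_d}(p_d)$ \cite{BZ}, which defines its positive structure.

Each $u\in N^v$ is uniquely a product $b\,\vb\,n_0\n$ with $b\in B$ and $n_0\in U$. For $c\in B_L$, the element $n=c\n n_0c$ is the only element of $U$ for which $ucn\vb\n$ lies in $B$. Put
\begin{equation}\label{xuc}
u'(u,c)=\vb n\vb\n\in N_-,\qquad x(u,c)=ucn\vb\n=u\,c\,\vb\n u'=b\,\vb c\vb\n .
\end{equation}
By the Gaussian decomposition, $(u,c)\mapsto x$ is an isomorphism of $N^v\times B_L$ with $\{x\in B\mid x\vb\in G_0\}$. The coordinates $p_k$ of $u$ are given by \eqref{pq}, and $h_d=[c]_0$. For $c'\in B_L$ and $g=\vb c'\vb\n$ we have
\begin{equation}\label{equivariance}
x(u,cc')=x(u,c)\,g,\qquad u'(u,cc')=g\n u'(u,c)\,g .
\end{equation}

\begin{definition}
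Put $\Phi_J(u,c)=\chi(u)+\chi(u'(u,c))$. Its restriction to $X_J=N^v\times Z_J$ is the \emph{parabolic potential} of \cite{BK,Ri}. Without arguments, $\Phi_J$ means this restriction. \tria
\end{definition}

To compare $\Phi_J$ with $\Phi$, take $a\in Z_J$ and $y=y_1h_y\overline w_J\n y_2\in G_J^{e,w_J}$. Then
\[
x(u,ay)=(uy_1)\,(ah_y)\,\overline w_0\n\,\big(\vb y_2\vb\n\,u'(u,ay)\big).
\]
So $x(u,ay)$ has the coordinates $(p(u),p(y),ah_y)$ in the chart (F1). Moreover, $\chi_i(u'(u,ay))$ vanishes for $i\in J'$ and equals $\psi_i(x(u,ay))$ for $i\notin J'$. With the positive function $\widetilde\Phi=p_1+\dots+p_d+\sum_{i\notin J'}\psi_i$ on $G^{e,w_0}$, we get
\begin{equation}\label{split}
\widetilde\Phi(x(u,ay))=\Phi_J(u,ay),\qquad \Phi(x(u,ay))=\Phi_J(u,ay)+\Phi_{G_J}(y).
\end{equation}
Here $\Phi_{G_J}$ is the Berenstein-Kazhdan potential of $G_J$. Below, norms of group elements are taken in a fixed faithful representation.

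\begin{lemma}\label{small}
The function $\Phi_J$ is positive. Fix a rational point $y\in N$ in the positive part of $G_J^{e,w_J}$. There is an integer $C$ such that, for $(u,a)\in(X_J)_{>0}$,
\[
\|u-1\|+\|u'(u,a)-1\|\lesssim\Phi_J(1+\Phi_J)^C,\qquad
\Phi_J\lesssim\Phi_J(u,ay)\lesssim\Phi_J(1+\Phi_J)^C .
\]
\end{lemma}

\begin{proof}
Let $y_\tau$ be the conjugate of $y$ by the value at $\tau$ of a regular dominant cocharacter of $G_J$. It is polynomial in $\tau$, with $y_0=1$. Its coordinates (F1) are Laurent monomials in $\tau$ with positive coefficients. By \eqref{split}, $\Phi_J(u,ay_\tau)$ is a positive function of $(p,a,\tau)$. It is also a polynomial in $\tau$ with constant term $\Phi_J$, and it is at least $\sum p_k$ at positive points. Keeping the lowest powers of $\tau$ in its numerator and denominator shows that $\Phi_J$ is positive. Lemma \ref{estimate}(b), with $Z=F=\Phi_J(u,ay_\tau)$, gives $\Phi_J\lesssim\Phi_J(u,ay)$ at $\tau=1$.

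If $g$ is a product of at most $d$ elements $f_i(t)$ with $t\ge0$, then every $t$ is at most $\chi(g)$. Hence
\begin{equation}\label{tnn}
\|g-1\|\le{\rm const}\cdot\chi(g)(1+\chi(g))^C .
\end{equation}
This applies to $u$. Write $u=u_Uu_L$, where $u_L\in N_-\cap L$ and $u_U$ lies in the unipotent group opposite to $U$. Then \eqref{tnn} also applies to $u_L$, which is obtained from $u$ by deleting the factors with $i_k\notin J$.

Put $\hat u=\vb u_L\vb\n u'(u,a)$ and $x=x(u,a)$. Since $a$ commutes with $u_L$, we have $\vb x\in B\hat u$. Let $\iota$ be the anti-automorphism of $G$ which fixes all $e_i(t)$ and $f_i(t)$ and inverts $H$. It preserves $B_{>0}$ and sends $\vb$ to $\overline{v\n}$. Thus $\iota(\hat u)=[\iota(x)\overline{v\n}]_-$. The point $x$ is the limit of the points $x(u,ay_\tau)\in B_{>0}$. By Lemma \ref{ansatz} for a reduced word of $v\n$, and by (F1), $\hat u$ is therefore a limit of products of $d$ elements $f_i(t)$ with $t>0$. So \eqref{tnn} holds for $\hat u$. As $\chi(\hat u)=\chi(u_L)+\chi(u')\le\Phi_J$, we obtain the bound for $u'(u,a)$.

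The last inequality follows, because $u'(u,ay)$ is the conjugate of $u'(u,a)$ by a fixed element.
\end{proof}

Let $\theta$ be any chart on $N^v$. It gives a chart on $X_J$ with tropical coordinates $\eta=(\xi,\lambda)\in\R^d\times\zz_J$. Since $\Phi_J$ is regular, $\Phi_J\asymp\mathsf M(\Phi_J)$ by Lemma \ref{estimate}(b). Hence $\Phi_J^t$ is convex, and
\[
\Ccal_J=\{\Phi_J^t<0\}\subset\R^d\times\zz_J
\]
is a convex polyhedral cone. Let $\Pcal_\lambda\subset\R^d$ be its fiber over $\lambda$.

For $g=\exp(\tau\rho^\vee)$ we have
\begin{equation}\label{conj}
g\,x(u,a)\,g\n=x(gug\n,ae^{\tau\delta_J}),\qquad\delta_J=\rho^\vee-v\n\rho^\vee\in\zz_J .
\end{equation}
This flow on $X_J$ conjugates both $u$ and $u'$ by $g$, so it multiplies $\Phi_J$ by $e^{-\tau}$. Its generator is constant in the chart $(p,a)$. By Lemma \ref{estimate}(c), it is a constant vector $\delta\in\R^d\times\zz_J$ in our chart, and
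\begin{equation}\label{delta}
\Phi_J^t(\eta+\tau\delta)=\Phi_J^t(\eta)-\tau .
\end{equation}
In particular $\delta\in\Ccal_J$ and $\overline{\Ccal}_J=\{\Phi_J^t\le0\}$.

\begin{prop}\label{face}
In the chart $p$, the cone $\overline\Ccal_J\times\{0\}$ is the face $\{\Phi^t\le0,\ \hw^t\in\zz_J\}$ of the extended string cone. In every chart, $\Ccal_J$ projects onto $\zz_J^+$, and $\Pcal_\lambda$ is an open polytope of volume $\prod_{\alpha\in R_U}\alpha(\lambda)/\hgt\alpha$.
\end{prop}

\begin{proof}
Let $\eta'$ be the tropical coordinates of $y$ in \eqref{split}. On the face we have $\Phi_{G_J}^t(\eta')\le0$ and $\hw^t(\eta')=0$. By (F3) for $G_J$, these conditions define a rational cone with a single lattice point, so $\eta'=0$. By \eqref{trop}, the value of $\Phi^t$ at $(\eta,0)$ may be computed with $y$ fixed. Then \eqref{split} and Lemma \ref{small} show that $\Phi^t(\eta,0)\le0$ if and only if $\Phi_J^t(\eta)\le0$.

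Consequently (F3) counts the lattice points in the fibers of $\overline\Ccal_J$, and the count is the same in every chart. It follows that $\overline\Ccal_J$ projects onto the closure of $\zz_J^+$ with bounded fibers. By convexity, $\Ccal_J$ projects onto $\zz_J^+$, and $\Pcal_\lambda$ is the interior of the fiber of $\overline\Ccal_J$. For integral $\lambda\in\zz_J^+$, the Weyl dimension formula shows that the number of lattice points over $k\lambda$ is asymptotic to $k^d\prod_{\alpha\in R_U}\alpha(\lambda)/\hgt\alpha$. This gives the volume for integral $\lambda$. Homogeneity and continuity give it for all $\lambda\in\zz_J^+$.
\end{proof}

\begin{example}\label{CP2}
Let $G={\rm SL}_3$ and $J=\{2\}$. Then $v=s_2s_1$, and
\[
p_1=\frac{x_{33}}{x_{23}},\qquad p_2=\frac{x_{23}}{x_{13}},\qquad\Phi_J=p_1+p_2+\frac{a^{-\alpha_1}}{p_1p_2}.
\]
The polytope $\Pcal_\lambda$ is the triangle $\xi_1<0$, $\xi_2<0$, $\xi_1+\xi_2>-\alpha_1(\lambda)$.
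\end{example}

\section{The Optimal Potential on \texorpdfstring{$G^*$}{G*}}

In this Section we prove Theorem \ref{I1} by estimating the majorant of the Poisson bivector from both sides.

The map $(b^+,b^-)\mapsto(b^+,((b^-)^T)\n)$ identifies $G^*\subset B\times B_-$ with
\[
\{(x^+,x^-)\in B\times B\mid[x^+]_0=[x^-]_0\}.
\]
The positive structure of \cite{ABHL} is defined by the \emph{standard chart}. Its coordinates are the minors (F1) of $x^+$ and of $x^-$, the principal minors being common to both. The fields $E_\alpha^L$ and $E_\alpha^R$ preserve the diagonal part. Acting on $x^+$ or on $x^-$, they give regular vector fields $E_\alpha^{L,\pm}$ and $E_\alpha^{R,\pm}$ on $G^*$. The computation of the brackets of minors in \cite[Section 5.3]{ABHL} says that
\begin{equation}\label{bivector}
\pi_{G^*}=\pi_0+\sum_{\alpha\in R^+}c_\alpha\big(E_\alpha^{L,+}\wedge E_\alpha^{L,-}-E_\alpha^{R,+}\wedge E_\alpha^{R,-}\big),
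\end{equation}
where $c_\alpha\in\Q\setminus\{0\}$ and $\pi_0$ is constant in the standard chart.

\begin{theorem}\label{majorant}
In every chart on $G^*$, the bivector $\pi_0$ is constant, $\pi_{G^*}-\pi_0$ has no constant term, and
\[
\Psi\lesssim\mathsf M(\pi_{G^*}-\pi_0)\lesssim\Psi+\Psi^m .
\]
\end{theorem}

\begin{proof}
By \eqref{bivector}, $\pi_0$ is regular on $G^*$. So it is constant in every chart by Lemma \ref{estimate}(c).

Let $A\times A$ act on $G^*$ by $x^\pm\mapsto a_1x^\pm a_2\n$. The generators of this action are regular, and they are constant in the standard chart. Hence they are constant in every chart. It follows that each term $Z_\mu z^\mu$ of a tensor field is a weight vector, with a weight which depends linearly on $\mu$. The bivectors $E_\alpha^{L,+}\wedge E_\alpha^{L,-}$ and $E_\alpha^{R,+}\wedge E_\alpha^{R,-}$ have the weights $(2\alpha,0)$ and $(0,2\alpha)$. These weights are non-zero and pairwise distinct. So the bivectors have no constant terms and no common exponents, and $\mathsf M(\pi_{G^*}-\pi_0)$ is the sum of their majorants.

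In the standard chart, the two factors of each bivector point along disjoint sets of coordinates. The norm of the bivector is therefore comparable to the product of their norms. By Lemma \ref{fields}, this product is $\lesssim\Psi^{\hgt\alpha}$. Lemma \ref{estimate}(b) gives the upper bound, since $\hgt\alpha\le m$. For $\alpha=\alpha_i$ the two norms are comparable to $\varphi_i^+\varphi_i^-$ and $\psi_i^+\psi_i^-$. As $|Z|\lesssim\mathsf M(Z)$ for every $Z$, we get the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I1}]
Let $\mathsf M=\mathsf M(\pi_{G^*}-\pi_0)$. By Lemma \ref{monomials} and Theorem \ref{majorant}, $\pi_{G^*}$ is weakly log-canonical for $F$ if and only if $F$ dominates $\mathsf M$. We have $\Psi^t\le\mathsf M^t\le\max(\Psi^t,m\Psi^t)$, so $\Ccal_{\mathsf M}=\Ccal_\Psi$.

Since $\Psi\le(\Phi^++\Phi^-)^2$, the cone $\Ccal_\Psi$ contains the non-empty cone of $\Phi^++\Phi^-$. Conjugating $x^\pm$ by $\exp(\pm\tau\rho^\vee)$ is a translation in the standard chart. It preserves $\Psi$ and multiplies $\Phi^\pm$ by $e^{\mp\tau}$. So the inclusion is strict.
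\end{proof}

The real form $K^*$ is given by $x^-=\overline{x^+}$ and $[x^+]_0\in A$. In \cite{AD}, a cone is assigned to a Poisson bracket by requiring that all its non-constant monomials decay. On the diagonal of the tropical space we have $\Psi^t=2\Phi^t$, so Theorem \ref{majorant} gives the following.

\begin{cor}\label{ADcone}
For every $G$ and every reduced word of $w_0$, the cone defined by the Poisson brackets of the minors on $K^*$ is exactly the strict extended string cone $\Ccal_\Phi$.
\end{cor}

\section{Symplectic Forms of Dressing Orbits}

In this Section we construct the map $\Gamma$ and prove Theorem \ref{I2}, in a version which includes the directions transverse to a stratum.

\subsection{A Calculus of Two-Forms}

For smooth maps $f,g$ from a manifold to $G$, put
\[
(f|g)=(f\n df\wedge dg\,g\n),
\]
where $(\beta\wedge\beta')(X,Y)=(\beta(X),\beta'(Y))-(\beta(Y),\beta'(X))$. Such forms describe the symplectic leaves of Poisson-Lie groups in \cite{AMa}. The notation, and its use for computing log-canonical forms, come from \cite{Me}. Expanding both sides shows that
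\begin{equation}\label{cocycle}
(f|g)+(fg|h)=(g|h)+(f|gh).
\end{equation}
Define the real form
\[
\langle g_1|\cdots|g_k\rangle=\frac12\Im\sum_{j=2}^k(g_1\cdots g_{j-1}|g_j).
\]
By \eqref{cocycle}, one may replace a block of consecutive entries by their product, provided that one adds the form of that block. The form vanishes if all entries take values in $K$, or all in $AN$.

The form $d(f|g)$ is a constant multiple of $f^*\Upsilon+g^*\Upsilon-(fg)^*\Upsilon$, where $\Upsilon$ is the Cartan $3$-form (the Polyakov-Wiegmann identity). The form $\Im\Upsilon$ vanishes on $K$, on $B$ and on $N_-$. So $\langle g_1|\cdots|g_k\rangle$ is closed if each entry, and also the product of all entries, takes values in one of these subgroups.

\begin{definition}
Write the elements of $N_-$ as $kb$ with $k\in K$ and $b\in AN$. Let $\sigma=\langle k|b\rangle$, a closed form on $N_-$. \tria
\end{definition}

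Up to sign and a translation, $\sigma$ is the Bruhat symplectic form on the open Schubert cell \cite{LW,Lu}; we will not need this. Let $Y\mapsto Y^*$ be the conjugate-linear map which is $-1$ on ${\rm Lie}(K)$. For $Y\in\mathfrak n_-$, the Iwasawa decomposition is $Y=(Y-Y^*)+Y^*$ with $Y^*\in\mathfrak n$. Hence $[b]_0$ has zero differential at $1\in N_-$. Moreover, in exponential coordinates $y_\alpha$ for root vectors of suitable length, with $y_{\alpha_i}=\chi_i$,
\begin{equation}\label{sigma1}
\sigma|_1=-\sum_{\alpha\in R^+}\kappa_\alpha\,d\Re y_\alpha\wedge d\Im y_\alpha .
\end{equation}

\begin{lemma}\label{Xi}
The holomorphic form $\Xi=\big([x\vb]_-\,\big|\,[x\vb]_0[x\vb]_+\big)$ on $\{x\in B\mid x\vb\in G_0\}$ is equal to $\sum_{k=1}^d\kappa_{i_k}\,d\log p_k\wedge d\log q_k$.
\end{lemma}

\begin{proof}
Write $x\vb_k=u_kg_k$ with $u_k\in N_-$ and $g_k\in B$, and let $i=i_k$. By Lemma \ref{ansatz}, $u_k=u_{k-1}f_i(p_k)$ and $g_{k-1}\overline s_i=f_i(p_k)g_k$. Since $\mathfrak n_-$ is isotropic, \eqref{cocycle} gives
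\[
(u_k|g_k)-(u_{k-1}|g_{k-1})=(f_i(p_k)|g_k)=\kappa_i\,dp_k\wedge\beta,
\]
where $\beta$ is the coefficient of $E_i$ in $dg_kg_k\n$. The Cartan component of
\[
dg_{k-1}g_{k-1}\n=F_i\,dp_k+\Ad_{f_i(p_k)}(dg_kg_k\n)
\]
reads $d\log h_{k-1}=d\log h_k-p_k\beta\,\alpha_i^\vee$. So $p_k\beta=d\log q_k$. Now sum over $k$, using $u_0=1$.
\end{proof}

\subsection{Dressing Orbits}

We recall standard facts from \cite{LW,GW,Al}; see also \cite[Section 1.1]{AHLL}. The group $K$ acts on $K^*=AN\cong G/K$ by dressing transformations. The orbits $D_\lambda=K^*\cap Ke^\lambda K$, for dominant $\lambda\in\mathfrak a$, are the symplectic leaves. Their forms satisfy
\[
X_{K^*}\hook\Omega=\Im(X,db\,b\n),\qquad X\in{\rm Lie}(K),
\]
where $X_{K^*}$ is the generating vector field. This fixes the normalization of $\pi_{K^*}$, which is a constant multiple of the one in \cite{ABHL}. If $b=k_1e^\lambda k_2$ varies in $D_\lambda$, then $2\Omega=\Im(dk_1k_1\n\wedge db\,b\n)$. Expanding $db\,b\n$ gives
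\begin{equation}\label{leaf}
\Omega=\langle k_1|e^\lambda|k_2\rangle .
\end{equation}
The Ginzburg-Weinstein theorem gives a Poisson diffeomorphism ${\rm Lie}(K)^*\to K^*$ which takes the coadjoint orbit through $\lambda$ to $D_\lambda$. Hence the Liouville volume of $D_\lambda$ is that of the coadjoint orbit:
\begin{equation}\label{volume}
\Vol(D_\lambda)=\prod_{\alpha\in R^+,\ \alpha(\lambda)>0}\frac{2\pi\kappa_\alpha\,\alpha(\lambda)}{\hgt\alpha^\vee}.
\end{equation}
All this applies as well to $K_L=K\cap L$ and $K_J=K\cap G_J$. We have $K_L^*=K^*\cap L=\exp(\zz_J)\times K_J^*$, with the zero Poisson structure on the first factor.

\subsection{The Iwasawa Chart}

\begin{definition}\label{Gamma}
Let $(u,\ell)\in N^v\times K_L^*$. By \eqref{xuc} there is a unique $t\in T$ such that $x=x(u,t\ell)$ lies in $K^*$, and $t$ depends only on $u$. Put $u'=u'(u,t\ell)$. Write $u=b_1k_1$ and $u'=k_2b_2$ with $k_j\in K$ and $b_j\in AN$. The \emph{Iwasawa chart} is the map
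\[
\Gamma(u,\ell)=b_1\n x\,b_2\n=k_1\,t\,\ell\,\vb\n k_2\in K^* .
\]
We also put $\varpi=(u')^*\sigma-(u\n)^*\sigma$. \tria
\end{definition}

Let $a_{kl}=\alpha_{i_k}(\alpha_{i_l}^\vee)$. On the chart $p$ of $N^v$, define angles $\gamma_k$ and a form $\Omega_0$ by
\[
\arg p_k=-\gamma_k-\sum_{l<k}a_{kl}\gamma_l,\qquad
\Omega_0=\sum_{k=1}^d\kappa_{i_k}\,d\log|p_k|\wedge d\gamma_k .
\]

\begin{lemma}\label{Omega0}
On $N^v\times K_L^*$ we have $\frac12\Im\Xi+\langle t|\ell\rangle=\Omega_0$. In every chart $z_j=e^{\xi_j+\ii\nu_j}$ on $N^v$, the element $t$ depends only on $\nu$, and $\Omega_0=\sum c_{jk}\,d\xi_j\wedge d\nu_k$ for a constant matrix with $|\det(c_{jk})|=\prod_{\alpha\in R_U}\kappa_\alpha$.
\end{lemma}

\begin{proof}
Put $\zeta_k=\log|q_k|$ and $\mu=\log[\ell]_0$. We have $h_0\in A$ and $h_d=te^\mu$. So Lemma \ref{ansatz} gives
\[
\arg q_k=\gamma_k,\qquad t=\exp\Big(\ii\sum_k\gamma_k\alpha_{i_k}^\vee\Big),\qquad
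\log|p_k|=\zeta_k+\sum_{l>k}a_{kl}\zeta_l-\alpha_{i_k}(\mu).
\]
The matrix $\kappa_{i_k}a_{kl}=(\alpha_{i_k}^\vee,\alpha_{i_l}^\vee)$ is symmetric. Therefore
\[
\sum_k\kappa_{i_k}\,d\arg p_k\wedge d\zeta_k
=\sum_k\kappa_{i_k}\Big(d\zeta_k+\sum_{l>k}a_{kl}\,d\zeta_l\Big)\wedge d\gamma_k
=\Omega_0+\sum_k(\alpha_{i_k}^\vee,d\mu)\wedge d\gamma_k .
\]
The last sum is $-2\langle t|\ell\rangle$. By Lemma \ref{Xi}, the left side is $\Im\Xi-\Omega_0$. This proves the identity, and shows that $\Omega_0$ extends to all of $N^v$.

Define a regular map $h^\circ:N^v\to H$ by $[x(u,h^\circ)]_0=1$, and let $\Xi^\circ$ be the pull-back of $\Xi$ under $u\mapsto x(u,h^\circ)$. The $T$-component of $h^\circ$ is $t$. Let $e^{\mu^\circ}$ be its $A$-component. Taking $\ell=e^{\mu^\circ}$ gives $\Omega_0=\frac12\Im\Xi^\circ+\langle t|e^{\mu^\circ}\rangle$. The regular forms $\Xi^\circ$ and $d\log h^\circ$ are constant in the chart $p$, because $q$ and $h^\circ$ are monomials in $p$ when $h_0=1$. By Lemma \ref{estimate}(c) they are constant, with real coefficients, in every chart. This gives the claims about $t$ and about the shape of $\Omega_0$.

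In the chart $p$, the determinant is $\pm\prod_k\kappa_{i_k}$. This is $\pm\prod_{\alpha\in R_U}\kappa_\alpha$, since $R_U$ consists of the roots $s_{i_d}\cdots s_{i_{k+1}}\alpha_{i_k}$. At a positive point, a change of chart acts on both $d\xi$ and $d\nu$ by its logarithmic Jacobian matrix. Along a generic ray this matrix tends to a linear piece of the tropicalized transition map, which has determinant $\pm1$. So $|\det(c_{jk})|$ is the same in all charts.
\end{proof}

\begin{theorem}\label{exact}
Let $(D,\Omega_D)$ be a dressing orbit in $K_L^*$. Then $\Gamma$ maps $N^v\times D$ into the dressing orbit of $K^*$ which contains $D$, and
\[
\Gamma^*\Omega=\Omega_0+\Omega_D+\varpi .
\]
\end{theorem}

\begin{proof}
The first claim holds because $\Gamma(u,\ell)\in K\ell K$. Locally on $D$, write $\ell=k_3e^\lambda k_4$ with $k_3,k_4\in K_L$. We evaluate
\[
W=\langle b_1|k_1|t|k_3|e^\lambda|k_4|\vb\n|k_2|b_2\rangle
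\]
in two ways. Merging the seven inner entries and using \eqref{leaf}, we get
\[
W=\langle b_1|\Gamma|b_2\rangle+\langle k_1tk_3\,|\,e^\lambda\,|\,k_4\vb\n k_2\rangle=\Gamma^*\Omega .
\]
Merging instead the blocks with products $u$, $t\ell$ and $\vb\n u'$, we get
\[
W=\langle b_1|k_1\rangle+\langle k_2|b_2\rangle+\langle k_3|e^\lambda|k_4\rangle+\langle t|\ell\rangle+\langle u\,|\,t\ell\,|\,\vb\n u'\rangle .
\]
The first term is $-\langle k_1\n|b_1\n\rangle=-(u\n)^*\sigma$. The second is $(u')^*\sigma$, and the third is $\Omega_D$. In the last term $\vb\n u'=n\vb\n$, and $(t\ell|n)=0$ because $\mathfrak b$ is orthogonal to $\mathfrak n$. So the last term is $\langle u|t\ell n\rangle=\frac12\Im\Xi$. Lemma \ref{Omega0} completes the proof.
\end{proof}

Let $\mathcal S\subset K_L^*$ be the union of the dressing orbits through the points $e^\lambda$, where $\lambda$ is dominant and $\alpha_i(\lambda)>0$ for all $i\notin J$. This is an open set.

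\begin{prop}\label{embedding}
The map $\Gamma:N^v\times\mathcal S\to K^*$ is an open embedding. For each dressing orbit $D\subset\mathcal S$, the image of $N^v\times D$ is open and has full measure in its leaf.
\end{prop}

\begin{proof}
Identify $K^*$ with $K\backslash G$, and hence with $\ii\,{\rm Lie}(K)$ by the polar decomposition. Points of $\mathcal S$ have their stabilizers in $K_L$, and each $K$-orbit meets $\mathcal S$ in at most one $K_L$-orbit. So $(\ell,k)\mapsto K\ell k$ is an open embedding of $\mathcal S\times_{K_L}K$; this is the usual cross-section for the adjoint action.

For $n\in U$, define $k(n)\in K$ by $n\vb\n\in k(n)AN$. Let $U'=N\cap\vb N_-\vb\n$. There are unique smooth factorizations
\[
AN\vb\n AN=U\vb\n AN=AN\vb\n U' .
\]
By the two Iwasawa decompositions, the intersection of this set with $K$ is parametrized both by $n\mapsto k(n)$ and by the factor in $U'$. The group $U'$ also parametrizes the open cell $P\backslash P\vb\n U'$ of $P\backslash G=K_L\backslash K$. Thus $n\mapsto K_Lk(n)$ is a diffeomorphism of $U$ onto the open cell. It follows that $(\ell,n)\mapsto K\ell k(n)$ is an open embedding of $\mathcal S\times U$, and that $D\times U$ has full measure in its leaf.

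In Definition \ref{Gamma} we have $\vb\n k_2=k(n)$, so $\Gamma(u,\ell)$ is the point with coordinates $(\ell,n)$. Moreover $\ell n\vb\n=t\n u\n x$. Since $G_0=T\cdot N_-\cdot AN$ with unique smooth factors, $(u,\ell)\mapsto(\ell,n)$ is a diffeomorphism onto the set where $\ell n\vb\n\in G_0$. For fixed $\ell$, this is a non-empty Zariski open subset of $U$.
\end{proof}

Theorem \ref{I2} is the case $D=\{e^\lambda\}$, $\lambda\in\zz_J^+$, of the last three statements. Note that $t=1$ at positive points of $N^v$.

\section{Tropicalization of All Strata}

In this Section we combine Theorem \ref{exact} with the estimates of Section 3, and prove Theorems \ref{I3} and \ref{I4}.

Fix a chart $\theta$ on $N^v$. We use the coordinates $(\xi,\lambda,\nu,\ell_0)\in\R^d\times\zz_J\times\T^d\times K_J^*$, where $\T^d=(\R/2\pi\Z)^d$, and we put
\[
u=\theta(e^{\xi+\ii\nu}),\qquad\ell=e^\lambda\ell_0,\qquad\eps=\exp\Phi_J^t(\xi,\lambda).
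\]
Let $\pi_{PT}$ be the constant Poisson structure on $\R^d\times\zz_J\times\T^d$ whose leaves are the level sets of $\lambda$, with the form $\Omega_0$. The functions $\xi_j$ and the Casimirs $\lambda$ form an integrable system for it.

We say that a tensor is $O(\eps^k)$ if it and each of its derivatives are bounded by a multiple of $\eps^k$, for $\eps\le1$ and $\ell_0$ in any fixed compact set. Lemmas \ref{small} and \ref{estimate}(b) show that $u-1$ and $u'(u,e^\lambda)-1$ are $O(\eps)$. By \eqref{equivariance}, $u'$ is conjugate to $u'(u,e^\lambda)$ by $\vb t\ell_0\vb\n$, which depends only on $\nu$ and $\ell_0$. So $u'-1=O(\eps)$ as well. Choose a primitive of $\sigma$ which vanishes at $1\in N_-$. Pulling it back by $u'$ and by $u\n$, we get a globally defined $1$-form $\vartheta$ with
\begin{equation}\label{theta}
\varpi=d\vartheta,\qquad\vartheta=O(\eps^2).
\end{equation}

\subsection{Comparison with Generalized Minors}

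\begin{prop}\label{minors}
Let $\theta$ be the chart $p$, and let $\Delta=\Delta_{\omega_i,v_k\omega_i}$ with $0\le k\le d$. Then $\Delta(\Gamma(u,\ell))=\Delta(x)(1+O(\eps^2))$. In particular, $p_k(\Gamma(u,\ell))=e^{\xi_k+\ii\nu_k}(1+O(\eps^2))$ for small $\eps$.
\end{prop}

\begin{proof}
By Lemma \ref{ansatz}, $E_j^L\Delta=\delta_{ij}\,\chi_i([x\vb_k]_-)\,\Delta\le(p_1+\dots+p_d)\Delta$ on $B_{>0}$. For $j\notin J'$, Lemma \ref{fields} gives $|E_j^R\Delta|\lesssim\psi_j\Delta$. For $j\in J'$ we have $v\n\alpha_j>0$, hence $v_k\n\alpha_j>0$ and $E_j^R\Delta=0$. In particular, right multiplication by $\vb B_L\vb\n$ changes $\Delta$ by a character. By Lemmas \ref{estimate}(d) and \ref{fields},
\[
|Z_1\cdots Z_l\Delta|\lesssim\Phi^{l-1}\,\widetilde\Phi\,\Delta
\qquad\text{for all }l\ge1\text{ and }Z_1,\dots,Z_l\in\{E_j^L,E_j^R\}_{j\in I}.
\]
Evaluate this at $x(u,ay)$, where $(u,a)\in(X_J)_{>0}$ and $y$ is as in Lemma \ref{small}. By \eqref{split}, Lemma \ref{small} and Taylor's formula, the polynomial
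\[
(n_1,n_2)\mapsto\Delta(n_1\,x(u,ay)\,n_2)/\Delta(x(u,ay))-1
\]
on $N\times N$ has coefficients bounded by a multiple of $\Phi_J(1+\Phi_J)^{C}$, for some $C$. Now $x(u,ay)=x(u,a)\,\vb y\vb\n$, and the fixed factor $\vb y\vb\n\in N$ does not change $\Delta$. So the same bound holds for the coefficients of
\[
\Pi(n_1,n_2)=\Delta(n_1\,x(u,a)\,n_2)/\Delta(x(u,a))-1 .
\]
They are Laurent polynomials in $(p,a)$, because $\Delta(x(u,a))$ is a monomial. By Lemma \ref{estimate}(b), they are $O(\eps)$ at complex points too.

By \eqref{equivariance}, $x=x(u,e^\lambda)g$ with $g=\vb t\ell_0\vb\n$. Write $b_1\n=a_1n_1$ and $b_2\n=n_2a_2$ with $a_j\in A$ and $n_j\in N$. Then $n_j=1+O(\eps)$. Also $a_j=1+O(\eps^2)$, by the observation before \eqref{sigma1}. Hence
\[
\Delta(\Gamma(u,\ell))/\Delta(x)=a_1^{\omega_i}a_2^{v_k\omega_i}\big(1+\Pi(n_1,gn_2g\n)\big)=1+O(\eps^2),
\]
because $\Pi(1,1)=0$.
\end{proof}

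For $J=\emptyset$, the Iwasawa chart therefore agrees with the chart of \cite{ABHL} up to a linear change of coordinates and terms $O(\eps^2)$. So the limit below is the partial tropicalization of \cite{ABHL} in that case.

\subsection{The Scaling Limit}

By Proposition \ref{embedding},
\[
\Gamma_s(\xi,\lambda,\nu)=\Gamma\big(\theta(e^{s\xi+\ii\nu}),e^{s\lambda}\big)
\]
is an open embedding of $\R^d\times\zz_J^+\times\T^d$ into the Poisson submanifold $K^*(J)$. Let $\pi_s$ be the pull-back of $s\pi_{K^*}$.

\begin{proof}[Proof of Theorem \ref{I3}]
\emph{Convergence.} The leaves of $\pi_s$ are the level sets of $\lambda$, with the forms $\Omega_s=s\n\Gamma_s^*\Omega$. By Theorem \ref{exact}, the coefficients of $\Omega_s-\Omega_0$ at $(\eta,\nu)$ are those of $\varpi$ at $(s\eta,\nu)$, multiplied by $s$, $1$ or $s\n$. At that point $\eps=e^{s\Phi_J^t(\eta)}$. By \eqref{theta}, $\Omega_s\to\Omega_0$ with all derivatives, locally uniformly on $\Ccal_J\times\T^d$. Since $\Omega_0$ is non-degenerate, $\pi_s\to\pi_{PT}$, and $|\pi_s-\pi_{PT}|$ is comparable to $|\Omega_s-\Omega_0|$ for large $s$. This gives the upper bound on the rate.

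\emph{Sharpness of the rate.} It is enough to bound the restriction of $\varpi$ to a leaf from below by a multiple of $\eps^2$, at points with $\nu=0$ and $\eps$ small. At such a point all $y_\alpha(u)$ and $y_\alpha(u')$ are real. Keep $\lambda$ fixed and conjugate $u$ by $g=\exp(-(\tau_1+\ii\tau_2)\rho^\vee)$. The vectors $\partial_{\tau_1}$ and $\partial_{\tau_2}$ are constant in our coordinates. The conjugation multiplies $y_\alpha(u)$ by $e^{(\tau_1+\ii\tau_2)\hgt\alpha}$.

If $\tau_1=0$, then \eqref{conj} shows that $x$ and $u'$ are conjugated by $g$. So $y_\alpha(u')$ is multiplied by $e^{\ii\tau_2\hgt\alpha}$. If $\tau_2=0$, then $t=1$ and $n=\vb\n u'\vb$ is conjugated by $g$. So $y_\alpha(u')$ is multiplied by $e^{-\tau_1\hgt(-v\n\alpha)}$. Note that $y_\alpha(u')=0$ unless $v\n\alpha<0$. By \eqref{sigma1},
\[
\varpi(\partial_{\tau_1},\partial_{\tau_2})
=\sum_{\alpha\in R^+}\kappa_\alpha\hgt(\alpha)\Big(\hgt(\alpha)\,y_\alpha(u)^2+\hgt(-v\n\alpha)\,y_\alpha(u')^2\Big)+O(\eps^3).
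\]
All terms of the sum are non-negative. The simple roots contribute at least a constant times $(\chi(u)+\chi(u'))^2=\Phi_J^2\asymp\eps^2$.

\emph{Volume.} As in \cite{ABHL2}, we use the count of lattice points. By Lemma \ref{Omega0} and Proposition \ref{face},
\[
\Vol(\Pcal_\lambda\times\T^d,\Omega_0)=\prod_{\alpha\in R_U}\frac{2\pi\kappa_\alpha\,\alpha(\lambda)}{\hgt\alpha}.
\]
The number of positive roots of each height is determined by the exponents of the Weyl group \cite{Ko}. So it is the same for a root system and its dual. Applying this to $G$ and to $G_J$ gives $\prod_{R_U}\hgt\alpha=\prod_{R_U}\hgt\alpha^\vee$. By \eqref{volume}, the volume equals $\Vol(D_\lambda)$.

\emph{Divergence.} Suppose that $\pi_s$ is bounded, along some sequence $s\to\infty$, on a neighborhood of a point outside $\Ccal_J\times\T^d$. By \eqref{delta}, this neighborhood contains a non-empty open subset $\mathcal O$ of a leaf on which $\Phi_J^t>0$. Let $\lambda$ be the label of that leaf. The Liouville density is the inverse of the absolute value of the Pfaffian of $\pi_s$, so the $\Omega_s$-volume of $\mathcal O$ is bounded away from zero. By Fatou's lemma, the lower limit of the $\Omega_s$-volumes of $\Pcal_\lambda\times\T^d$ is at least $\Vol(D_\lambda)$. But the whole leaf has volume $s^{-d}\Vol(D_{s\lambda})=\Vol(D_\lambda)$. This is a contradiction.
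\end{proof}

\subsection{A Normal Form near the Walls}

We now remove the error term by Moser's method, as was done for regular leaves in \cite{AHLL}. The primitive \eqref{theta} makes the argument uniform on a translate of the whole cone. We use the version of the method for Poisson manifolds from \cite{AM}.

\begin{theorem}\label{normalform}
Let $Q\subset K_J^*$ be a relatively compact open set which is a union of dressing orbits. For large $r$ there is a Poisson open embedding
\[
\Theta=\Gamma\circ\phi:\big((\Ccal_J+r\delta)\times\T^d\times Q,\ \pi_{PT}+\pi_{K_J^*}\big)\to(K^*,\pi_{K^*}).
\]
The map $\phi$ preserves $\lambda$ and the dressing orbit of $\ell_0$, and it moves each point by at most a constant times $\eps^2$.
\end{theorem}

\begin{proof}
By \eqref{delta}, $\Ccal_J+r\delta=\{\eps<e^{-r}\}$. On this set $\lambda\in r\delta_J+\zz_J^+$, and $\delta_J\in\zz_J^+$ by Proposition \ref{face}. Hence $e^\lambda Q\subset\mathcal S$ whenever $\eps$ is small.

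For a covector $\beta$, let $\sharp\beta$ be the vector tangent to the leaf such that $\sharp\beta\hook(\Omega_0+\Omega_D)=\beta$ on the leaf. Up to sign, $\sharp$ is the contraction with $\pi_{PT}+\pi_{K_J^*}$, so it is smooth and bounded. Put $\flat V=V\hook\varpi$. For small $\eps$ and $0\le\tau\le1$, the vector field
\[
V_\tau=-\sharp(1+\tau\,\flat\,\sharp)\n\vartheta
\]
is smooth, tangent to the leaves, and $O(\eps^2)$. On each leaf it satisfies
\begin{equation}\label{moser}
V_\tau\hook(\Omega_0+\Omega_D+\tau\varpi)=-\vartheta .
\end{equation}
The function $\log\eps$ is Lipschitz, and the orbits in $Q$ are compact. So, for large $r$, the flow $\phi_\tau$ of $V_\tau$ starting in $\{\eps<e^{-r}\}$ exists for $0\le\tau\le1$ and changes $\log\eps$ by less than $1$. By \eqref{moser}, the form $\phi_\tau^*(\Omega_0+\Omega_D+\tau\varpi)$ on a leaf does not depend on $\tau$. Take $\phi=\phi_1$. By Theorem \ref{exact} and Proposition \ref{embedding}, $\Theta$ is an open embedding which maps each leaf symplectically onto an open subset of a leaf. Thus it is Poisson.
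\end{proof}

\begin{remark}
Let $\lambda\in r\delta_J+\zz_J^+$, and let $e^{\lambda'}\in Q$ with $\lambda'$ dominant for $G_J$. By \eqref{volume} and Theorem \ref{I3}, the image of $\Theta$ occupies the proportion
\[
\prod_{\alpha\in R_U}\frac{\alpha(\lambda-r\delta_J)}{\alpha(\lambda+\lambda')}
\]
of the volume of $D_{\lambda+\lambda'}$. Any unbounded sequence in the Weyl chamber has a subsequence along which the simple roots in some set $J$ stay bounded and the others tend to infinity. Along this subsequence, for suitable $Q$, the proportion tends to $1$.
\end{remark}

\subsection{Extension to the Whole Cone}

It remains to remove the shift $r\delta$. We extend $\Theta$ along a vector field which rescales the symplectic forms, as in the usual completion of a Liouville domain.

\begin{proof}[Proof of Theorem \ref{I4}]
Restrict the map $\Theta$ of Theorem \ref{normalform} to $\ell_0=1$. This is a Poisson open embedding of $(\Ccal_J+r\delta)\times\T^d$ into $K^*(J)$. For $1$-forms, write $\beta\equiv\beta'$ if there is a smooth function $f$ such that $\beta-\beta'-df$ vanishes on all leaves. Lie derivatives along vector fields which preserve the foliation respect this relation.

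\emph{Step 1.} Let $\mathcal U\subset K^*(J)$ be the set of points $k'e^\lambda k(n)$, with $k'\in K$ and $k(n)$ as in the proof of Proposition \ref{embedding}. It is open and diffeomorphic to $\zz_J^+\times U$. With $\lambda$ allowed to vary, the form $\langle k'|e^\lambda|k(n)\rangle$ on $\mathcal U$ is closed, and it restricts to $\Omega$ on the leaves. Let $\hat\beta$ be a primitive.

In the proof of Theorem \ref{exact}, the constancy of $\lambda$ was used only to apply \eqref{leaf}. The same computation with $k_3=k_4=1$ therefore gives $\Gamma^*d\hat\beta=\Omega_0+\varpi$ on the whole space $\R^d\times\zz_J^+\times\T^d$. For $\xi^0\in\R^d$, let $\Ecal_0$ be the Euler vector field of $\R^d\times\zz_J$ with center $\eta^0=(\xi^0,0)$, and put $\beta_0=\Ecal_0\hook\Omega_0$. Then $d\beta_0=\Omega_0$ and $\mathcal L_{\Ecal_0}\beta_0=\beta_0$. The form $\Gamma^*\hat\beta-\beta_0-\vartheta$ is closed, so it is cohomologous to a constant combination of the $d\nu_k$. Since $\Omega_0$ is non-degenerate, we can choose $\xi^0$ so that this form is exact. By \eqref{moser} and Cartan's formula, $\frac{d}{d\tau}\phi_\tau^*(\beta_0+\tau\vartheta)\equiv0$. Integrating, we get
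\[
\Theta^*\hat\beta\equiv\beta_0 .
\]

\emph{Step 2.} Let $\Ecal$ be the image of the Euler vector field of ${\rm Lie}(K)^*$ under a Ginzburg-Weinstein diffeomorphism. Its flow at time $\tau$ maps $D_\lambda$ to $D_{e^\tau\lambda}$ and multiplies the symplectic form by $e^\tau$. So $\mathcal L_\Ecal\hat\beta-\hat\beta$ is closed on the leaves of $\mathcal U$. By the Poincar\'e lemma on $U$, with $\lambda$ as a parameter, $\mathcal L_\Ecal\hat\beta\equiv\hat\beta$. The vector field $V=\Theta^*\Ecal-\Ecal_0$ is tangent to the leaves, and Step 1 gives
\[
V\hook\Omega_0\equiv\mathcal L_V\beta_0\equiv\beta_0-\beta_0=0 .
\]
Hence $V$ is the Hamiltonian vector field of a smooth function $f$.

Multiply $f$ by a smooth function of $\eta$ which is $1$ where $\Phi_J^t\le-r-2$ and $0$ where $\Phi_J^t\ge-r-1$. The support of the product is proper over $\zz_J^+$. So, when transported by $\Theta$, the product extends by zero to a smooth function on $K^*(J)$. Subtract its Hamiltonian vector field from $\Ecal$, and call the result $\Ecal'$. The flow of $\Ecal'$ still rescales $\lambda$ and the symplectic forms by $e^\tau$. It is complete, because $\lambda:K^*(J)\to\zz_J^+$ is proper. Moreover $\Theta^*\Ecal'=\Ecal_0$ where $\Phi_J^t<-r-2$.

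\emph{Step 3.} For $\eta\in\Ccal_J$, convexity gives $\Phi_J^t(\eta^0+e^\tau\eta)\le\Phi_J^t(\eta^0)+e^\tau\Phi_J^t(\eta)$. Choose $\tau$ so large that the right side is less than $-r-2$, and put
\[
\Theta_J(\eta,\nu)=\exp(-\tau\Ecal')\big(\Theta(\eta^0+e^\tau\eta,\nu)\big).
\]
By Step 2 this does not depend on $\tau$, and one value of $\tau$ serves for any compact subset of $\Ccal_J$. So $\Theta_J$ is an injective local diffeomorphism $\Ccal_J\times\T^d\to K^*(J)$. It preserves $\lambda$ and the symplectic forms of the leaves, so it is Poisson. Its image has full measure in each leaf, by the equality of volumes in Theorem \ref{I3}.

When $\Phi_J^t(\eta)$ is sufficiently negative, we may take $\tau=0$. Theorem \ref{normalform} and Proposition \ref{minors} then give the asymptotic formula, with $c_k=e^{\xi_k^0}$.
\end{proof}

\begin{example}
In Example \ref{CP2} the leaves $D_\lambda\subset{\rm SU}(3)^*$ are projective planes. Up to a linear change of variables, the logarithms of $b_{33}/b_{23}$ and $b_{23}/b_{13}$ are asymptotically action-angle coordinates on them. The actions fill the triangle $\Pcal_\lambda$.
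\end{example}

\end{document}
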